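\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[letterpaper,textwidth=5.5in,textheight=8.5in,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\title[Relations among low-degree Chern classes]{Relations among low-degree Chern classes and a rational Catalan counterpart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{\!q}}
\newcommand{\qbin}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{\!#3}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\defn}{\textbf}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\begin{abstract}
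The first $m$ Chern classes generate a subalgebra of the cohomology of
the Grassmannian of $r$-planes in $\C^{r+k}$. Reiner and Tudose
conjectured its Hilbert series in 2003, and Xiong recently proved their
formula. We turn to the ideal of relations and construct a graded free
resolution of it. The resolution has the ranks and degrees of an
Eagon--Northcott complex, and it is minimal when $k\geq mr$. In
particular, $\binom{r}{m-1}$ relations always suffice. We prove the same
theorem for the rational Catalan algebras. There it also gives a new
Hilbert series formula, which shows that the filtration by low-degree
subalgebras is counted by the rational Narayana numbers.
\end{abstract}

\maketitle

\section{Introduction}

The Gaussian binomial coefficient
\begin{equation}\label{eq:gauss}
\qbinom{r+k}{r}=\frac{(1-q^{k+1})\cdots(1-q^{k+r})}{(1-q)\cdots(1-q^r)}
\end{equation}
is the Hilbert series of the cohomology ring of the Grassmannian of
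$r$-planes in $\C^{r+k}$, with degrees halved. The formula displays a
presentation of that ring. Its denominator lists the degrees of the
Chern classes $c_1,\dots,c_r$, which generate the ring, and its
numerator lists the degrees of the $r$ relations among them.

This transparency is lost if one keeps only $c_1,\dots,c_m$. The
relations among these classes form an elimination ideal, and
elimination usually gives little control over the number or the degrees
of the equations. Reiner and Tudose \cite{RT} were led to these
subalgebras by Hoffman's work on endomorphisms of the cohomology ring,
and they conjectured a formula for the Hilbert series. The Polymath
Jr.\ group \cite{Polymath} reformulated the conjecture and proposed a
Lagrangian version. They also examined the elimination ideals through
Gr\"obner bases, and reported that they could not find a general
description.

\medskip

A second quotient of the same shape is the \defn{rational $q$-Catalan
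number}
\begin{equation}\label{eq:cat}
\frac{(1-q^{b+1})\cdots(1-q^{b+a-1})}{(1-q^2)\cdots(1-q^a)},
\end{equation}
where $1<a<b$ are coprime. It is the Hilbert series of the
\defn{rational Catalan algebra}
\[
R_{a,b}:=\C[w_2,\dots,w_a]/(g_1,\dots,g_{a-1}),\qquad \deg w_j=j,
\]
in which $g_j$ is the coefficient of $z^{-j}$ in the expansion at
infinity of
\[
(z^a+w_2z^{a-2}+\dots+w_a)^{b/a}=z^b+\cdots.
\]
Fantechi, G\"ottsche, and van Straten \cite{FGvS} attached this algebra
to the singularity $x^a=y^b$. It is also the spherical part of the
finite-dimensional simple module of the rational Cherednik algebra of
$\mathfrak S_a$ with parameter $b/a$ \cite{Gorsky,GORS}.

\medskip

We treat the two algebras together. Throughout, $R$ is a quotient of
$S=\C[y_1,\dots,y_r]$, where $\deg y_j=d_j$, by $r$ relations of degrees
$\rho_1,\dots,\rho_r$, and we are in one of two cases.
\begin{itemize}
\item[(G)] $R$ is the complex cohomology of the Grassmannian, with
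$1\leq r\leq k$. Here $d_j=j$ and $\rho_j=k+j$.
\item[(C)] $R=R_{a,b}$ and $r=a-1$. Here $d_j=j+1$ and $\rho_j=b+j$.
\end{itemize}
For $0\leq m\leq r$, let $A_m\subseteq R$ be the subalgebra generated by
$y_1,\dots,y_m$. It does not depend on the choice of the homogeneous
generators $y_j$ of $S$.

\subsection{What are the relations among the first $m$ generators?}

In case (G), the size of $A_m$ was determined very recently by Xiong,
who proved the conjecture of Reiner and Tudose.

\begin{theorem}[Xiong {\cite[Theorem 1.1]{Xiong}}]\label{thm:xiong}
In case \textup{(G)}, for $1\leq m\leq r$ we have
\[
\Hilb(A_m/A_{m-1})=q^m\qbinom{k}{m}\sum_{j=0}^{r-m}q^{j(k-m+1)}\qbinom{m+j-1}{j}.
\]
\end{theorem}

A Hilbert series does not determine a presentation, because relations
and syzygies of the same degree cancel in it. The elimination problem
behind \cite{RT,Polymath} therefore remains, and we formulate it as
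follows.

\begin{problem}\label{prob}
Find a graded free resolution of $A_m$ over $P:=\C[y_1,\dots,y_m]$. In
particular, how many relations are needed, and in which degrees?
\end{problem}

To state the answer, put $n:=r-m$. Write $e_i$ and $h_i$ for the
elementary and complete symmetric polynomials. For $1\leq t\leq m$,
define
\begin{equation}\label{eq:beta}
\beta_t(q):=\frac{e_{n+t}(q^{\rho_1},\dots,q^{\rho_r})\;
h_{t-1}(1,q^{-d_{m+1}},\dots,q^{-d_r})}{q^{d_{m+1}+\dots+d_r}}.
\end{equation}
We say that a graded free $P$-module has \defn{generator series}
$\sum_d\gamma_dq^d$ if it has a homogeneous basis with $\gamma_d$
elements of degree $d$.

\begin{theorem}\label{thm:main}
In both cases, and for all $1\leq m\leq r$, there is a graded free
resolution
\[
0\longrightarrow F_m\longrightarrow\cdots\longrightarrow F_1
\longrightarrow P\longrightarrow A_m\longrightarrow 0
\]
in which $F_t$ has generator series $\beta_t(q)$, and hence rank
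$\binom{r}{n+t}\binom{n+t-1}{t-1}$. It is minimal if $\rho_1>md_r$.
\end{theorem}

Thus the relations among $c_1,\dots,c_m$ are generated by
$\binom{r}{m-1}$ polynomials, however large $k$ may be. There is one for
each subset $I\subseteq\{1,\dots,r\}$ of size $r-m+1$, and its degree is
\[
\sum_{i\in I}(k+i)-\sum_{j=m+1}^r j.
\]
For example, on the Grassmannian of $3$-planes in $\C^{3+k}$, the classes
$c_1,c_2$ are subject to three relations, of degrees $2k$, $2k+1$, and
$2k+2$, with two syzygies, of degrees $3k$ and $3k+3$. In general, the
ranks and degrees are those of the Eagon--Northcott complex \cite{EN} of
a homogeneous $r\times(n+1)$ matrix.

\begin{remark}\label{rmk:scope}
The resolution need not be minimal when $\rho_1\leq md_r$. Its maps are
constructed homologically, and we do not give closed formulas for the
relations. We also do not determine the lexicographic Gr\"obner bases
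sought in \cite{Polymath}. Our proof does not use
Theorem~\ref{thm:xiong}.
\end{remark}

The proof also shows that membership in $A_m$ is decided by a Jacobian,
although $R$ is Artinian.

\begin{theorem}\label{thm:jacobian}
For $1\leq m\leq r$, an element $g\in R$ lies in $A_m$ if and only if the
K\"ahler form $dy_1\wedge\dots\wedge dy_m\wedge dg$ vanishes in
$\Omega_R^{m+1}$.
\end{theorem}

In case (C), even the dimensions of the $A_m$ appear to be new. We
obtain the following counterpart of Theorem~\ref{thm:xiong}.

\begin{theorem}\label{thm:catalan}
In case \textup{(C)}, for $1\leq m\leq a-1$ we have
\[
\Hilb(A_m/A_{m-1})=\frac{q^{m+1}(1-q)}{1-q^{m+1}}\qbinom{b-1}{m}
\sum_{j=0}^{a-1-m}q^{j(b-m)}\qbinom{m+j-1}{j}.
\]
In particular,
\[
\dim A_m/A_{m-1}=\frac{1}{m+1}\binom{a-1}{m}\binom{b-1}{m}.
\]
\end{theorem}

These dimensions are the rational Narayana numbers of Armstrong,
Rhoades, and Williams \cite{ARW}. When $b=a+1$, they are the classical
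Narayana numbers.

All three results come from a finer statement, in which we fix one term
of the Koszul resolution of $R$ and eliminate the variables
$y_{m+1},\dots,y_r$ from that term alone. For $0\leq i\leq r$,
Section~\ref{sec:setting} attaches to the $i$th term a complex
$T_i^0\to\dots\to T_i^n$ of graded free $P$-modules of infinite rank.

\begin{theorem}\label{thm:rows}
Let $1\leq m<r$. The complex $T_i$ has cohomology only in degree $n$, and
$E_i:=H^n(T_i)$ is a free $P$-module. We have $E_i=0$ for $0\leq i\leq n$,
and $E_{n+t}$ has generator series $\beta_t(q)$ for $1\leq t\leq m$.
\end{theorem}

Reassembling the terms gives Theorem~\ref{thm:main}, with $F_t=E_{n+t}$
(see Section~\ref{sec:implies}).

Several ingredients are borrowed. The polynomials $\theta_i$ below are
singular vectors for Dunkl operators, as in Dunkl \cite{Dunkl} and
Chmutova--Etingof \cite{CE}. Their Koszul complex comes from \cite{BEG,CE},
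and its relation to differential forms on $R_{a,b}$ is studied in
\cite{GORS}. The complexes $T_i$ are truncations of the filtered
Gauss--Manin complex \cite{Pham}. The freeness of $E_i$ is modeled on
Greuel's theorem on Brieskorn lattices of isolated complete intersection
singularities \cite{Greuel}. Relative Jacobian ideals also occur in
Xiong's proof of Theorem~\ref{thm:xiong}.

\section{Notation and basic tools}

\subsection*{$q$-series notation}
For $N\geq0$, we put
\[
(x;q)_N:=\prod_{j=0}^{N-1}(1-xq^j),\qquad (q)_N:=(q;q)_N,\qquad
\qbinom{N}{l}:=\frac{(q)_N}{(q)_l(q)_{N-l}},
\]
with $1/(q)_l=0$ for $l<0$. We use the $q$-binomial theorem in the forms
\begin{equation}\label{eq:qbin}
(zq;q)_N=\sum_l(-z)^lq^{\binom{l+1}{2}}\qbinom{N}{l},\qquad
\frac{1}{(z;q)_{N+1}}=\sum_{l\geq0}\qbinom{N+l}{l}z^l.
\end{equation}
The second says that $h_l(1,q,\dots,q^N)=\qbinom{N+l}{l}$. See
\cite[Chapter 1]{GR}.

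\subsection*{Reflection groups}
In case (G), let $W$ be the group of signed permutations acting on
$V=\C^r$, and take $y_j=\sum_ix_i^{2j}$. In case (C), let
$W=\mathfrak S_a$ act on $V=\{x\in\C^a:\sum_ix_i=0\}$, and take
$y_j=\sum_ix_i^{j+1}$. In both cases $S=\C[V]^W$. The Chern roots in case
(G) are the $x_i^2$, and in case (C) we identify
\[
f(z):=\prod_{i=1}^a(z-x_i)=z^a+w_2z^{a-2}+\dots+w_a.
\]
We give $x_i$ and $dx_i$ the \defn{weight} $\epsilon:=d_1/2$, so that
$y_j$ has weight $d_j$. All Hilbert series refer to weight. We write
$\alpha$ for a positive root, viewed as a linear form, and
$\sigma_\alpha$ for its reflection.

For every finite-dimensional representation $U$ of $W$, the $S$-module
$(\C[V]\otimes U)^W$ is free. For $U=V$, the gradients of
$y_1,\dots,y_r$ form a basis \cite{Solomon}. We also need the following
formula, due to Kirillov--Pak and Molchanov for $\mathfrak S_a$ and to
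Koike for signed permutations. We quote the uniform version of Reiner,
Shepler, and Sommers \cite{RSS}.

\begin{prop}\label{prop:molien}
Let $\kappa_j=2j-1$ in case \textup{(G)} and $\kappa_j=j$ in case
\textup{(C)}. For $0\leq i\leq r$, the series
\[
\sum_{l,\nu}u^lz^\nu\dim\bigl(\mathrm{Sym}^lV\otimes\Lambda^\nu V\otimes\Lambda^iV\bigr)^W
\]
equals
\[
e_i(u^{\kappa_1},\dots,u^{\kappa_r})\,
\frac{\prod_{j=1}^{i}(1+zu^{-\kappa_j})\prod_{j=1}^{r-i}(1+zu^{\kappa_j})}
{\prod_{j=1}^r(1-u^{\kappa_j+1})}.
\]
\end{prop}

\section{Interpolation and the $q$-Vandermonde identity}

We use two standard forms of the $q$-Vandermonde identity
\cite[\S1.5]{GR}:
\begin{align}
(xy;p)_N&=\sum_{l=0}^N\qbin{N}{l}{p}\,y^l\,(x;p)_l\,(y;p)_{N-l},\label{eq:vander1}\\
s^\nu&=\sum_{\mu=0}^\nu(-1)^\mu q^{\binom{\mu+1}{2}-\mu\nu}\qbinom{\nu}{\mu}(s;q)_\mu.\label{eq:vander2}
\end{align}

Put $s_0:=1$ and $s_j:=q^{-d_j}$ for $1\leq j\leq r$. For a polynomial
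$\varphi(s)$ over $\C(\!(q)\!)$, let $L_m(\varphi)$ be the value at $s=0$
of the polynomial of degree at most $m$ that agrees with $\varphi$ at
$s_0,\dots,s_m$. This functional will compute our Euler characteristics.

\begin{lemma}\label{lem:L}
If $\varphi(s)=\sum_\nu\varphi_\nu(-s)^\nu$, then
\[
L_m(\varphi)=\varphi_0+s_1\cdots s_m\sum_{l\geq1}(-1)^l\,h_{l-1}(s_0,\dots,s_m)\,\varphi_{m+l}.
\]
\end{lemma}

\begin{proof}
The interpolating polynomial of $1/(1-zs)$ is
\[
\frac{1}{1-zs}\Bigl(1-\prod_{j=0}^m\frac{z(s-s_j)}{1-zs_j}\Bigr).
\]
Setting $s=0$ and expanding in powers of $z$ gives the claim for each
monomial $s^\nu$.
\end{proof}

For the polynomials that arise from Proposition~\ref{prop:molien}, this
alternating sum in $s_0,\dots,s_m$ turns into a sum in the remaining
variables $s_{m+1},\dots,s_r$.

\begin{lemma}\label{lem:sum}
Let $1\leq m<r$. For $0\leq i\leq r$, put
\[
\Phi_i(s):=\prod_{j=1}^{r-i}(1-s/s_j)\prod_{j=0}^{i-1}(1-sq^{-j}).
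\]
Then $L_m(\Phi_0)=\prod_{j=m+1}^r(1-q^{d_j})$, and $L_m(\Phi_i)=0$ for
$1\leq i\leq n$. For $1\leq t\leq m$, we have
\[
L_m(\Phi_{n+t})=h_{t-1}(1,s_{m+1},\dots,s_r)\prod_{j=m+1}^r(1-s_j).
\]
\end{lemma}

\begin{proof}
The interpolating polynomial of $\Phi_0$ is
$\prod_{j\leq m}(1-s/s_j)\prod_{j>m}(1-1/s_j)$. If $1\leq i\leq n$, then
$\Phi_i$ vanishes at all of $s_0,\dots,s_m$. This proves the first two
claims.

Now put $p=q^{-1}$, $N=n+t-1$, and $y=s_{m+1}=s_mp$. Then
\[
\Phi_{n+t}(s)=(sp;p)_N\prod_{j=0}^{m-t}(1-s/s_j).
\]
The last product vanishes at $s_0,\dots,s_{m-t}$ and equals $1$ at $s=0$.
It therefore suffices to interpolate $(sp;p)_N$ at the other $t$ nodes,
which are $s_m,s_mq,\dots,s_mq^{t-1}$. Apply \eqref{eq:vander1} with
$x=s/s_m$. The terms with $l\geq t$ vanish at these nodes, and the
remaining terms have degree less than $t$. Hence
\begin{equation}\label{eq:tail}
L_m(\Phi_{n+t})=\sum_{l=0}^{t-1}h_l(y,yp,\dots,yp^{N-l})\,(y;p)_{N-l}.
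\end{equation}

To evaluate this polynomial in $y$ and $p$, we may suppose that both lie
in $(0,1)$. Consider a sequence of trials in which the probability of
success is $yp^j$ once $j$ failures have occurred. The right side of
\eqref{eq:tail} is the probability of fewer than $t$ successes in the
first $N$ trials. This event occurs exactly when the $n$th failure is
preceded by fewer than $t$ successes. Its probability is thus also
\[
(y;p)_n\sum_{l=0}^{t-1}h_l(y,yp,\dots,yp^{n-1}).
\]
Since $yp^{j-1}=s_{m+j}$, this is the asserted value.
\end{proof}

\section{The complexes $T_i$}\label{sec:setting}

\subsection{Lifting the relations to $V$}
Let $\Theta$ be a copy of $V^*$, and let $u_i\in\Theta$ correspond to
$x_i$. We define a $W$-equivariant linear map $\theta:\Theta\to\C[V]$ by
$u_i\mapsto\theta_i$, where
\begin{align*}
\text{(G)}\qquad&\theta_i:=x_i\phi_i,\qquad
\phi_i:=[z^k]\,\frac{1}{1-zx_i^2}\prod_{j=1}^r\frac{1}{1-zx_j^2},\\
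\text{(C)}\qquad&\theta_i:=[z^{-1}]\,\frac{f(z)^{b/a}}{z-x_i}.
\end{align*}
In case (C), the sum $\sum_i\theta_i$ is the residue of a derivative, so
it is zero and $\theta$ is well defined. We give $\Theta$ the weight of
the $\theta_i$, which is $\rho_1-\epsilon$. The next lemma is essentially
known \cite{Dunkl,CE}, and we include its short verification.

\begin{lemma}\label{lem:theta}
The following are true.
\begin{enumerate}
\item The polynomials $\theta_1,\dots,\theta_r$ form a regular sequence,
and $R=(\C[V]/(\theta_1,\dots,\theta_r))^W$.
\item There are constants $\gamma_\alpha$, depending only on the
conjugacy class of $\sigma_\alpha$, such that
\begin{equation}\label{eq:KZ}
d\,\theta(u)=\sum_{\alpha}\gamma_\alpha\,\theta(u-\sigma_\alpha u)\,\frac{d\alpha}{\alpha}
\qquad(u\in\Theta).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The invariant part of the ideal $(\theta_1,\dots,\theta_r)$ is the image
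of $(\C[V]\otimes\Theta)^W$. It is therefore generated by the images of
the gradients of $y_1,\dots,y_r$.

Consider case (G), and let $p_l$ and $h_l$ be the power sums and complete
symmetric polynomials in $x_1^2,\dots,x_r^2$. Newton's identity gives
\[
\sum_ix_i^{2j-1}\theta_i=(k+j)h_{k+j}-\sum_{l=1}^{j-1}p_lh_{k+j-l}.
\]
For $1\leq j\leq r$, these elements generate $(h_{k+1},\dots,h_{k+r})$,
which is the usual defining ideal of $R$. As $R$ is finite-dimensional,
the $\theta_i$ vanish simultaneously only at the origin. This proves (1).
For $j\neq i$, we compute
\[
\frac{\partial\theta_i}{\partial x_j}
=2x_ix_j\,\frac{\phi_i-\phi_j}{x_i^2-x_j^2}
=\frac{\theta_i-\theta_j}{x_i-x_j}-\frac{\theta_i+\theta_j}{x_i+x_j}.
\]
Take $\gamma_{x_i\pm x_j}=-1$ and $\gamma_{x_i}=k+r-\frac12$. For $u=u_i$,
the two sides of \eqref{eq:KZ} then differ by a multiple of $dx_i$. Both
give $(2k+1)\theta_i$ on contraction with $\sum_jx_j\partial/\partial x_j$,
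so they are equal.

In case (C), let $p_l=\sum_ix_i^l$. From
\[
\sum_i\frac{x_i^j}{z-x_i}=z^j\,\frac{f'}{f}-\sum_{l=0}^{j-1}p_lz^{j-1-l}
\]
we obtain
\[
\sum_ix_i^j\theta_i=-\Bigl(a+\frac{ja}{b}\Bigr)g_j-\sum_{l=1}^{j-1}p_lg_{j-l}.
\]
For $1\leq j\leq a-1$, these elements generate $(g_1,\dots,g_{a-1})$.
Suppose that they vanish at a point of $V$. Then $f^{b/a}=g+O(z^{-a})$
for a monic polynomial $g$. The polynomial $afg'-bf'g$ is $O(z^{-1})$,
hence zero, and so $g^a=f^b$. Coprimality forces $f$ to have a single
root, and the point is the origin. This proves (1). On $\C^a$, partial
fractions give
\[
\frac{\partial\theta_i}{\partial x_j}=-\frac ba\cdot\frac{\theta_i-\theta_j}{x_i-x_j}\qquad(j\neq i).
\]
Moreover $\sum_j\partial\theta_i/\partial x_j=0$, because residues are
translation invariant. Thus \eqref{eq:KZ} holds with $\gamma_\alpha=b/a$.
\end{proof}

\subsection{Invariant forms}
Let $\Omega_V^\nu$ be the space of polynomial $\nu$-forms on $V$. Define
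the free $S$-modules
\[
M_i^\nu:=(\Omega_V^\nu\otimes\Lambda^i\Theta)^W\qquad(0\leq i,\nu\leq r).
\]
Contraction with $\theta$ gives maps $\delta:M_i^\nu\to M_{i-1}^\nu$. By
Lemma~\ref{lem:theta}(1), we have exact Koszul complexes
\begin{equation}\label{eq:koszul}
0\longrightarrow M_r^\nu\longrightarrow\cdots\longrightarrow M_0^\nu
\longrightarrow\cA^\nu\longrightarrow0,
\end{equation}
where $\cA^\nu:=(\Omega_V^\nu/(\theta_1,\dots,\theta_r)\Omega_V^\nu)^W$.
In particular, $\cA^0=R$.

On the complement of the reflecting hyperplanes, put
\[
\nabla(\omega\otimes u):=d\omega\otimes u+\sum_\alpha\gamma_\alpha\,
\frac{d\alpha}{\alpha}\wedge\omega\otimes(u-\sigma_\alpha u)
\qquad(u\in\Lambda^i\Theta).
\]
This is the Knizhnik--Zamolodchikov connection. It is $W$-equivariant
and flat for every conjugation-invariant choice of the $\gamma_\alpha$
\cite[\S4]{BMR}. Let $\iota$ be contraction with the vector field
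$\epsilon\sum_jx_j\partial/\partial x_j$, and let $\wt$ be the operator
that multiplies a homogeneous element by its weight.

\begin{lemma}\label{lem:nabla}
The operator $\nabla$ maps $M_i^\nu$ to $M_i^{\nu+1}$, commutes with
$\delta$, and satisfies $\nabla\iota+\iota\nabla=\wt$.
\end{lemma}

\begin{proof}
Fix $\alpha$, and expand an element of $M_i^\nu$ in a basis of
$\Lambda^i\Theta$ consisting of eigenvectors of $\sigma_\alpha$. A pole
along $\alpha=0$ can come only from a term $\omega\otimes u$ with
$\sigma_\alpha u=-u$. For such a term $\sigma_\alpha\omega=-\omega$, so
$\omega$ pulls back to zero on the hyperplane. Thus $d\alpha\wedge\omega$
is divisible by $\alpha$, and there is no pole.

Since $\sigma_\alpha$ is a reflection, $1-\sigma_\alpha$ acts as a
derivation of $\Lambda\Theta$. Hence $\nabla$ is induced from the
connection on $\Theta$, and \eqref{eq:KZ} says that it commutes with
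$\delta$. Applying $\iota$ to \eqref{eq:KZ} shows that
$\epsilon\sum_\alpha\gamma_\alpha(1-\sigma_\alpha)$ acts as $\wt$ on
$\Theta$, and therefore on $\Lambda\Theta$. Cartan's formula now gives
the last claim.
\end{proof}

It follows that $\cA$ is a differential graded algebra, and that each
$M_i$ is a differential graded module over $\Omega_S$.

Taking $u=q^\epsilon$ and $z=-sq^\epsilon$ in
Proposition~\ref{prop:molien}, and accounting for the weight of
$\Lambda^i\Theta$, we find that
\begin{equation}\label{eq:hilbM}
\sum_\nu(-s)^\nu\Hilb(M_i^\nu)
=\frac{e_i(q^{\rho_1},\dots,q^{\rho_r})\,\Phi_i(s)}{\prod_{j=1}^r(1-q^{d_j})}.
\end{equation}
The numerator can be rewritten as
\[
\qbinom{r}{i}\prod_{j=1}^{i}(q^{\rho_j}-sq^{\rho_1})\prod_{j=1}^{r-i}(1-sq^{d_j}).
\]
Since $\rho_1>d_r$, we conclude that
\begin{equation}\label{eq:lower}
\text{every weight of $M_i^\nu$ is at least }\max(i\rho_1,\;d_1+\dots+d_\nu).
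\end{equation}

\subsection{Definition of $T_i$}
From now until the end of Section~\ref{sec:rows}, fix $1\leq m<r$. Put
$\varpi:=dy_1\wedge\dots\wedge dy_m$.

Let $(M,\nabla)$ be a weighted differential graded $\Omega_S$-module in
degrees $0,\dots,r$. On $G(M):=M[\xi_1,\dots,\xi_m]$, define
\[
D:=\nabla+\sum_{j=1}^m\xi_j\,dy_j\wedge,\qquad
Y_j:=y_j+\frac{\partial}{\partial\xi_j}\quad(1\leq j\leq m).
\]
Then $D^2=0$, and the $Y_j$ commute with one another and with $D$. We
make $G(M)$ a complex of $P$-modules by letting $y_j$ act as $Y_j$. If
$\mu\in M$ has weight $w$, we give $\mu\xi_1^{l_1}\cdots\xi_m^{l_m}$ the
weight $w-\sum_j(l_j+1)d_j$. Then $D$ preserves weight, and $Y_j$ raises
it by $d_j$.

Now set
\[
T^0(M):=M^0,\qquad
T^l(M):=M^{m+l}\otimes\C[\xi_1,\dots,\xi_m]_{\leq l-1}\quad(1\leq l\leq n),
\]
where the subscript bounds the total degree in the $\xi_j$. The first
differential is $\mu\mapsto\nabla(\varpi\mu)=D(\varpi\mu)$, and the others
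are given by $D$. Multiplication by $\varpi$ on $T^0(M)$ and the
inclusions of the other terms define a weight-preserving map of
complexes of $P$-modules
\begin{equation}\label{eq:TtoG}
T^\bullet(M)\longrightarrow G^{m+\bullet}(M).
\end{equation}

The subring $P\subseteq S=T^0(M_0)$ is killed by the differential. We
define
\[
T_0:=T(M_0)/P,\qquad T_i:=T(M_i)\quad(1\leq i\leq r).
\]
The $P$-module $S/P$ is free. Every other term of these complexes has a
finite filtration by degree in the $\xi_j$, on whose quotients $Y_j$ acts
as $y_j$. Hence all terms are free $P$-modules. Their weight spaces are
finite-dimensional, and \eqref{eq:lower} shows that \emph{all weights of
each $T_i$ are positive}.

\section{Proof of Theorem~\ref{thm:rows}}\label{sec:rows}

Let $\m=(y_1,\dots,y_m)\subseteq P$, and let a bar denote reduction modulo
$\m$. Fix $i$, and write $M=M_i$. For $J\subseteq\{m+1,\dots,r\}$, let
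$M_J$ be the localization of $M$ at $\prod_{j\in J}y_j$. The operators
$\nabla$ and $\iota$ extend to $M_J$, where they still satisfy
$\nabla\iota+\iota\nabla=\wt$.

\subsection{Exactness away from the origin}

\begin{lemma}\label{lem:smooth}
If $x\in V$ is nonzero and $y_1(x)=\dots=y_m(x)=0$, then
$dy_1,\dots,dy_m$ are linearly independent at $x$.
\end{lemma}

\begin{proof}
If the first $l$ power sums of a nonzero list of complex numbers vanish,
then the list contains more than $l$ distinct nonzero values, by the
Vandermonde determinant. In case (G), the $x_i^2$ therefore take more than
$m$ distinct nonzero values, and the matrix $(x_i^{2j-1})$ with
$1\leq j\leq m$ has rank $m$. In case (C), the first $m+1$ power sums of
the $x_i$ vanish, so the matrix $(x_i^j)$ with $0\leq j\leq m$ has rank
$m+1$. The claim follows in both cases.
\end{proof}

\begin{lemma}\label{lem:local}
If $J\neq\varnothing$, then $\overline{T(M_J)}$ is exact in every nonzero
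weight.
\end{lemma}

\begin{proof}
Write $G=G(M_J)$. We first show that $\overline G$ is exact in nonzero
weights. We have $\iota(dy_j)=d_jy_j$ and, as operators,
$Y_j\xi_j=\xi_jy_j+\xi_j\,\partial/\partial\xi_j+1$. It follows that
\[
D\iota+\iota D=\wt+\sum_{j=1}^md_jY_j\xi_j,
\]
where $\wt$ now refers to the weight on $G$. The operator $\iota$ commutes
with the $Y_j$, and the last sum has image in $\m G$. Thus $\wt$ is null
homotopic on $\overline G$, as required.

It remains to show that \eqref{eq:TtoG} becomes a quasi-isomorphism
modulo $\m$. Filter $G$ by the subcomplexes
\[
G_e^\nu:=M_J^\nu\otimes\C[\xi_1,\dots,\xi_m]_{\leq\nu-m-1+e}\qquad(e\geq0).
\]
Their union is $G$, and $G_0$ is the part of $T(M_J)$ in positive degrees.
The quotients $G_e/G_{e-1}$ are flat over $P$. Hence the
$\overline{G_e}$ filter $\overline G$, and for $e\geq1$ the quotient
$\overline{G_e}/\overline{G_{e-1}}$ is the complex
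\begin{equation}\label{eq:strand}
\bigoplus_\nu\overline{M_J^\nu}\otimes\C[\xi_1,\dots,\xi_m]_{\nu-m-1+e},
\quad\text{with differential }\sum_{j=1}^m\xi_j\,dy_j\wedge.
\end{equation}
Here the subscript denotes the homogeneous part of that degree.

Let $B$ be the localization of $\C[V]/(y_1,\dots,y_m)$ at
$\prod_{j\in J}y_j$. By Lemma~\ref{lem:smooth}, the Jacobian matrix of
$y_1,\dots,y_m$ has rank $m$ at every maximal ideal of $B$. Hence there
are $\eta_1,\dots,\eta_m\in B\otimes V$ with $dy_l(\eta_j)=1$ if $l=j$ and
$dy_l(\eta_j)=0$ otherwise. After averaging, we may take them to be
$W$-invariant. Contractions with the $\eta_j$ then act on
$\overline{M_J}$, and they satisfy the Clifford relations with the
operators $dy_l\wedge$. Consequently,
\[
\overline{M_J}=\Lambda(dy_1,\dots,dy_m)\otimes_\C N,
\]
where $N$ is the common kernel of these contractions. It is graded by
nonnegative form degree, and $N^0=\overline{M_J^0}$.

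The Koszul complex $\Lambda(dy_1,\dots,dy_m)\otimes\C[\xi_1,\dots,\xi_m]$
has one-dimensional cohomology, spanned by $\varpi\otimes1$. The
cohomology of \eqref{eq:strand} is therefore $\varpi N^{1-e}$. It vanishes
for $e\geq2$. For $e=1$, multiplication by $\varpi$ identifies it with
$\overline{M_J^0}=\overline{T^0(M_J)}$. This proves that
\eqref{eq:TtoG} is a quasi-isomorphism modulo $\m$.
\end{proof}

\subsection{Freeness}
Consider the augmented \v Cech double complex
\begin{equation}\label{eq:cech}
\overline{T(M)}\longrightarrow\bigoplus_{|J|=1}\overline{T(M_J)}
\longrightarrow\cdots\longrightarrow\bigoplus_{|J|=n}\overline{T(M_J)}.
\end{equation}
Each $\overline{M^\nu}$ is free over $\C[y_{m+1},\dots,y_r]$, so its
augmented \v Cech complex has cohomology only in degree $n$. The same is
then true of each term of $\overline{T(M)}$, by the filtration by degree
in the $\xi_j$. Since $T(M)$ lies in nonnegative degrees, the total
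complex of \eqref{eq:cech} has no cohomology in degrees less than $n$.

By Lemma~\ref{lem:local}, this total complex is quasi-isomorphic to
$\overline{T(M)}$ in positive weights. The part of $\overline{T(M_i)}$ of
positive weight is exactly $\overline{T_i}$, also when $i=0$. Hence
$\overline{T_i}$ has cohomology only in degree $n$.

A bounded complex of graded free $P$-modules whose weights are bounded
below is the direct sum of a contractible complex and a complex of free
modules whose differential vanishes modulo $\m$. For $T_i$, the second
summand must be concentrated in degree $n$. Thus $T_i$ has cohomology
only in degree $n$, and $E_i$ is free.

\subsection{The generator series}
For $1\leq l\leq n$, the definition of the weights gives
\[
\Hilb(T^l(M))=s_1\cdots s_m\,h_{l-1}(s_0,\dots,s_m)\Hilb(M^{m+l}).
\]
By Lemma~\ref{lem:L},
\begin{equation}\label{eq:euler}
\sum_{l=0}^n(-1)^l\Hilb(T^l(M))=L_m\Bigl(\sum_\nu(-s)^\nu\Hilb(M^\nu)\Bigr).
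\end{equation}
We evaluate the right side with \eqref{eq:hilbM} and Lemma~\ref{lem:sum}.
For $i=0$ it equals $\Hilb(P)$, so $E_0=0$. For $1\leq i\leq n$ it
vanishes, so $E_i=0$. For $i=n+t$, the relation $1-s_j=-s_j(1-q^{d_j})$
gives
\[
(-1)^n\Hilb(E_{n+t})=\frac{(-1)^n\beta_t(q)}{\prod_{j=1}^m(1-q^{d_j})}.
\]
As $E_{n+t}$ is free, its generator series is $\beta_t(q)$. This proves
Theorem~\ref{thm:rows}.\qed

\section{Theorem~\ref{thm:rows} implies Theorems~\ref{thm:main} and~\ref{thm:jacobian}}\label{sec:implies}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m=r$, the required resolution is the Koszul complex of the defining
relations of $R$. Suppose that $m<r$. Let $\Tot$ be the total complex of
\[
T(M_r)\overset{\delta}{\longrightarrow}\cdots\overset{\delta}{\longrightarrow}T(M_0),
\]
with $T^l(M_i)$ placed in degree $l-i$. It contains $P$ as a subcomplex in
degree $0$. We compute cohomology in the two directions.

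By \eqref{eq:koszul}, $\Tot$ is quasi-isomorphic to $T(\cA)$. Thus
$H^j(\Tot)=0$ for $j<0$, and
\begin{equation}\label{eq:H0}
H^0(\Tot)=\{g\in R:\varpi\wedge dg=0\text{ in }\cA^{m+1}\}.
\end{equation}
By Theorem~\ref{thm:rows}, the cohomology of $\Tot/P$ is that of the
complex
\begin{equation}\label{eq:E}
E_r\longrightarrow\cdots\longrightarrow E_{n+2}\longrightarrow E_{n+1},
\end{equation}
with $E_{n+t}$ in degree $-t$. In particular, $H^j(\Tot/P)=0$ for
$j\geq0$.

Now use the long exact sequence of $0\to P\to\Tot\to\Tot/P\to0$. It shows
that $H^j(\Tot/P)=0$ for $j\leq-2$, that $H^j(\Tot)=0$ for $j\geq1$, and
that
\begin{equation}\label{eq:ses}
0\longrightarrow H^{-1}(\Tot/P)\longrightarrow P\longrightarrow H^0(\Tot)\longrightarrow0
\end{equation}
is exact. The composite $P\to H^0(\Tot)\subseteq R$ is the natural map.
Hence $H^0(\Tot)=A_m$, and \eqref{eq:E} is a free resolution of the kernel
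of $P\to A_m$. We take $F_t=E_{n+t}$.

Finally, the exponents occurring in $\beta_t$ lie in an interval of length
\[
(n+t)(m-t)+(t-1)d_r\leq(m-1)d_r.
\]
For $t<m$, the least exponent of $\beta_{t+1}$ exceeds that of $\beta_t$
by $\rho_{n+t+1}-d_r$. If $\rho_1>md_r$, then every generator of $F_{t+1}$
has larger degree than every generator of $F_t$, and the resolution is
minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jacobian}]
The form vanishes when $g$ is a polynomial in $y_1,\dots,y_m$. For the
converse, we may suppose that $m<r$. Since $\cA$ is a graded-commutative
differential graded algebra with $\cA^0=R$, it receives a natural map from
$\Omega_R$. If the form vanishes in $\Omega_R$, then it vanishes in $\cA$,
and $g\in A_m$ by \eqref{eq:H0} and \eqref{eq:ses}.
\end{proof}

\section{The Narayana numbers and the proof of Theorem~\ref{thm:catalan}}

\begin{proof}[Proof of Theorem~\ref{thm:catalan}]
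We are in case (C). Put $K(s):=\sum_\nu(-s)^\nu\Hilb(\cA^\nu)$. We claim
that
\begin{equation}\label{eq:AL}
\Hilb(A_m)=L_m(K)\qquad(0\leq m\leq r).
\end{equation}
For $1\leq m<r$, we have just seen that the only cohomology of $T(\cA)$
is $A_m$, in degree $0$. The claim is then \eqref{eq:euler} with $\cA$ in
place of $M$. For $m=r$, we have $L_r(K)=K(0)=\Hilb(R)$. For $m=0$,
equations \eqref{eq:koszul} and \eqref{eq:hilbM} give $L_0(K)=K(1)=1$.

Next, apply Proposition~\ref{prop:molien} with the two exterior powers
interchanged, $u=q$, and $z=-q^b$. Together with \eqref{eq:koszul}, this
gives
\[
\Hilb(\cA^\nu)=\frac{q^{\nu(\nu+3)/2}(1-q)}{(1-q^a)(1-q^b)}\cdot
\frac{(q)_{a+b-1-\nu}}{(q)_\nu(q)_{a-1-\nu}(q)_{b-1-\nu}}.
\]
Using
\[
q^\nu(1-q^{a-\nu})(1-q^{b-\nu})+(1-q^\nu)(1-q^{a+b-\nu})=(1-q^a)(1-q^b),
\]
we deduce that
\begin{equation}\label{eq:Ktilde}
(1-qs)K(s)=(1-q)\sum_{\nu=0}^a(-s)^\nu q^{\binom{\nu+1}{2}}
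\frac{(q)_{a+b-1-\nu}}{(q)_\nu(q)_{a-\nu}(q)_{b-\nu}}.
\end{equation}

Write this polynomial as $\sum_\mu\lambda_\mu(s;q)_\mu$. Its interpolating
polynomial at $1,q^{-1},\dots,q^{-m-1}$ is obtained by keeping the terms
with $\mu\leq m+1$. It also equals $1-qs$ times the interpolating
polynomial of $K$ at $s_0,\dots,s_m$. By \eqref{eq:AL}, we get
$\Hilb(A_m)=\lambda_0+\dots+\lambda_{m+1}$, and so
$\Hilb(A_m/A_{m-1})=\lambda_{m+1}$.

Put $a'=a-1-m$ and $b'=b-1-m$. Substituting \eqref{eq:vander2} into
\eqref{eq:Ktilde} and setting $\nu=m+1+j$, we find that
\[
\lambda_{m+1}=\frac{q^{m+1}(1-q)}{1-q^{m+1}}\qbinom{b-1}{m}
\sum_{j=0}^{a'}(-1)^jq^{\binom{j+1}{2}}\qbinom{b'}{j}\qbinom{a'+b'+m-j}{a'-j}.
\]
By \eqref{eq:qbin}, the sum is the coefficient of $z^{a'}$ in
\[
\frac{(zq;q)_{b'}}{(z;q)_{b'+m+1}}=\frac{1}{(1-z)\,(zq^{b'+1};q)_m}.
\]
Expanding the right side shows that this coefficient equals
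\[
\sum_{j=0}^{a'}q^{j(b'+1)}\qbinom{m+j-1}{j},
\]
which proves the first formula. At $q=1$, the last sum is
$\binom{a-1}{m}$, and the second formula follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARW} D. Armstrong, B. Rhoades, and N. Williams,
\emph{Rational associahedra and noncrossing partitions},
Electron. J. Combin. \textbf{20} (2013), no. 3, Paper 54.

\bibitem{BEG} Y. Berest, P. Etingof, and V. Ginzburg,
\emph{Finite-dimensional representations of rational Cherednik algebras},
Int. Math. Res. Not. (2003), no. 19, 1053--1088.

\bibitem{BMR} M. Brou\'e, G. Malle, and R. Rouquier,
\emph{Complex reflection groups, braid groups, Hecke algebras},
J. Reine Angew. Math. \textbf{500} (1998), 127--190.

\bibitem{CE} T. Chmutova and P. Etingof,
\emph{On some representations of the rational Cherednik algebra},
Represent. Theory \textbf{7} (2003), 641--650.

\bibitem{Dunkl} C. F. Dunkl,
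\emph{Intertwining operators and polynomials associated with the symmetric group},
Monatsh. Math. \textbf{126} (1998), 181--209.

\bibitem{EN} J. A. Eagon and D. G. Northcott,
\emph{Ideals defined by matrices and a certain complex associated with them},
Proc. Roy. Soc. London Ser. A \textbf{269} (1962), 188--204.

\bibitem{FGvS} B. Fantechi, L. G\"ottsche, and D. van Straten,
\emph{Euler number of the compactified Jacobian and multiplicity of rational curves},
J. Algebraic Geom. \textbf{8} (1999), 115--133.

\bibitem{GR} G. Gasper and M. Rahman,
\emph{Basic hypergeometric series}, 2nd ed., Cambridge University Press, 2004.

\bibitem{Gorsky} E. Gorsky,
\emph{Arc spaces and DAHA representations},
Selecta Math. (N.S.) \textbf{19} (2013), 125--140.

\bibitem{GORS} E. Gorsky, A. Oblomkov, J. Rasmussen, and V. Shende,
\emph{Torus knots and the rational DAHA},
Duke Math. J. \textbf{163} (2014), 2709--2794.

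\bibitem{Greuel} G.-M. Greuel,
\emph{Der Gau\ss--Manin-Zusammenhang isolierter Singularit\"aten von vollst\"andigen Durchschnitten},
Math. Ann. \textbf{214} (1975), 235--266.

\bibitem{Pham} F. Pham,
\emph{Singularit\'es des syst\`emes diff\'erentiels de Gauss--Manin},
Progr. Math. 2, Birkh\"auser, 1979.

\bibitem{Polymath} The 2020 Polymath Jr.\ ``$q$-binomials and the Grassmannian'' group,
\emph{Filtering cohomology of ordinary and Lagrangian Grassmannians},
arXiv:2011.03179.

\bibitem{RSS} V. Reiner, A. V. Shepler, and E. Sommers,
\emph{Invariant theory for coincidental complex reflection groups},
Math. Z. \textbf{298} (2021), 787--820.

\bibitem{RT} V. Reiner and G. Tudose,
\emph{Conjectures on the cohomology of the Grassmannian},
arXiv:math/0309281.

\bibitem{Solomon} L. Solomon,
\emph{Invariants of finite reflection groups},
Nagoya Math. J. \textbf{22} (1963), 57--64.

\bibitem{Xiong} H. Xiong,
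\emph{Low-degree filtrations in ordinary and Lagrangian Grassmannian cohomology},
arXiv:2610.28780.

\end{thebibliography}

\end{document}
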